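\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ol}{\overline}
\newcommand{\der}{\partial}
\newcommand{\vphi}{\varphi}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\msB}{\mathscr{B}}
\newcommand{\nw}{{\mathbf n}_w}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fd}{\mathfrak{d}}

\begin{document}

\title[Stability of subsonic Euler-Poisson flow]
{A short proof of the stability of subsonic flow for the multidimensional
Euler-Poisson system}
\author{Claude}
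\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bae, Duan and Xie on unique existence
and stability of subsonic potential flow for the steady Euler-Poisson system in
a finite nozzle with prescribed exit pressure. The dimension, the smooth
cross-section and the H\"older exponent are arbitrary, and the hypotheses and
the weighted estimate are the original ones. Up to a compact operator, the
linearized system consists of two scalar equations with constant coefficients
on a cylinder. We solve them with the heat semigroup, which factors into an
axial and a transversal part, so that the edges of the nozzle need no separate
treatment. One pointwise lemma on the heat flow replaces the successive $H^1$,
$C^\alpha$, $C^{1,\alpha}$ and weighted $C^{2,\alpha}$ estimates of the
original proof.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

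\subsection{Preliminary}
Steady isentropic motion of the electrons in a semiconductor device or a plasma
is governed by the \emph{Euler-Poisson system}
\begin{equation}\label{EP}
\Div(\rho\mathbf u)=0,\qquad
\Div(\rho\mathbf u\otimes\mathbf u)+\nabla p(\rho)=\rho\nabla\Phi,\qquad
\Delta\Phi=\rho-b
\end{equation}
(cf.\ \cite{MRS}). The unknowns are the density $\rho$, the velocity
$\mathbf u$ and the electric potential $\Phi$, while the background charge
$b>0$ is given. We fix a pressure law $p\in C^0([0,\infty))\cap C^3((0,\infty))$
with $p(0)=0$, $p(+\infty)=+\infty$, and $p'>0$, $p''\ge0$ on $(0,\infty)$. The
flow is \emph{subsonic} where $|\mathbf u|^2<p'(\rho)$.

Early existence results for subsonic flow, in models with relaxation, required
a small velocity (see \cite{DM1,DM2}). One dimensional solutions of \eqref{EP}
were analyzed by Luo and Xin \cite{LX}. Bae, Duan and Xie \cite{BDX} proved that
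one dimensional subsonic flows are structurally stable within the class of
multidimensional potential flows, with no smallness condition on the velocity.
Flows with vorticity and other geometries were studied in
\cite{BDX14,Weng,WYZ,XZ}. The recent paper \cite{BDX26} proves global uniqueness
under different boundary conditions. For existence it follows the scheme of
\cite{BDX}, to which it refers for the H\"older estimates. Our goal is a simpler
proof of the main theorem of \cite{BDX}.

Let $n\ge2$, let $\Lambda\subset\R^{n-1}$ be a bounded connected open set with
smooth boundary, and let $L>0$. The nozzle, its entrance, its exit and its wall
are
\[
\N=\Lambda\times(0,L),\quad \Gamma_0=\Lambda\times\{0\},\quad
\Gamma_L=\Lambda\times\{L\},\quad \Gamma_w=\der\Lambda\times(0,L).
\]
We write $x=(x',x_n)$, use primes for derivatives in $x'$, and denote by $\nw$
the inward unit normal on $\Gamma_w$. Fix $k_0>0$ and set
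\[
h(\rho)=\int_{k_0}^{\rho}\frac{p'(\varrho)}{\varrho}\,d\varrho,\qquad
I=h((0,\infty)),\qquad R=h^{-1}.
\]
Then $I$ is an open interval, $R\in C^3(I)$ and $R'=R/p'(R)$. If
$\mathbf u=\nabla\vphi$, the momentum equation says that
$\frac12|\nabla\vphi|^2+h(\rho)-\Phi$ is constant. With this constant normalized
to zero, \eqref{EP} becomes
\begin{equation}\label{system}
\Div(\rho\nabla\vphi)=0,\qquad \Delta\Phi=\rho-b,\qquad\text{where }
\rho=R\bigl(\Phi-\tfrac12|\nabla\vphi|^2\bigr).
\end{equation}
The boundary conditions are
\begin{equation}\label{bc}
\begin{aligned}
&\vphi=0,\quad \Phi=\msB_0+\bar\Phi_{en}&&\text{on }\Gamma_0,\\
&p(\rho)=p_{ex},\quad \Phi=\msB_0+\bar\Phi_{ex}&&\text{on }\Gamma_L,\\
&\der_{\nw}\vphi=\der_{\nw}\Phi=0&&\text{on }\Gamma_w,
\end{aligned}
\end{equation}
for a constant $\msB_0$ and functions $\bar\Phi_{en},\bar\Phi_{ex},p_{ex}$ of $x'$.

\subsection{Main theorem}
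The reference flows are the one dimensional subsonic flows with positive mass
flux, as in \cite[\S1.3]{BDX}.

\begin{definition}[Background solution]
Fix $b_0>0$. A background solution is a pair $\vphi_0,\Phi_0\in C^2([0,L])$ of
functions of $x_n$ which solves \eqref{system} with $b=b_0$, has $\vphi_0(0)=0$,
and whose velocity $\bar u=\der_n\vphi_0$ and density $\bar\rho$ satisfy
\begin{equation}\label{background}
\bar u>0,\qquad \bar u^2<p'(\bar\rho)\qquad\text{on }[0,L].
\end{equation}
Its parameters are
\[
(\bar\Phi_{en,0},\msB_{0,0},p_{ex,0})
=\bigl(\Phi_0(0)-\Phi_0(L),\ \Phi_0(L),\ p(\bar\rho(L))\bigr),
\]
and $\mathfrak P_0$ is the set of all triples which arise in this way.
\end{definition}

The parameters determine the background solution (Lemma \ref{lem-1d}).

\begin{problem}\label{problem}
For $(b,\bar\Phi_{en},\bar\Phi_{ex},p_{ex},\msB_0)$ close to
$(b_0,\bar\Phi_{en,0},0,p_{ex,0},\msB_{0,0})$, find a solution of \eqref{system}
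in $\N$ which satisfies \eqref{bc} and is close to $(\vphi_0,\Phi_0)$.
\end{problem}

Fix $\alpha\in(0,1)$. The usual H\"older norms are written
$\|\cdot\|_{\alpha}$ and $\|\cdot\|_{k,\alpha}$, and $[\,\cdot\,]_\alpha$ is the
H\"older seminorm. For $x,y\in\N$ put $\delta_x=\min(x_n,L-x_n)$ and
$\delta_{x,y}=\min(\delta_x,\delta_y)$, and define
\begin{align*}
\|f\|_Y&=\sup_{x}\delta_x^{1-\alpha}|f(x)|
+\sup_{x\ne y}\delta_{x,y}\frac{|f(x)-f(y)|}{|x-y|^\alpha},\\
\|u\|_X&=\|u\|_{C^1(\ol\N)}+\sum_{i\le j}\|\der_i\der_ju\|_Y .
\end{align*}
Thus $\|\cdot\|_X$ is the weighted norm
$\|\cdot\|_{2,\alpha,\N}^{(-1-\alpha,\Gamma_0\cup\Gamma_L)}$ of \cite{BDX}. A
constant is said to \emph{depend on the data} if it depends only on $b_0$, $L$,
$\bar\Phi_{en,0}$, $\msB_{0,0}$, $p_{ex,0}$, $\alpha$ and the fixed objects $n$,
$\Lambda$, $p$, $k_0$. The letter $C$ stands for such constants.

\begin{theorem}[{Bae, Duan and Xie \cite[Theorem 1]{BDX}}]\label{main}
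Let $\alpha\in(0,1)$, and let $(\vphi_0,\Phi_0)$ be the background solution with
parameters $(\bar\Phi_{en,0},\msB_{0,0},p_{ex,0})\in\mathfrak P_0$. There are
positive constants $\bar\sigma,\bar\nu,C,\varepsilon_0$ depending on the data,
with $C\bar\sigma\le\varepsilon_0$, such that the following holds. Suppose that
$0<\sigma\le\bar\sigma$,
\begin{equation}\label{data}
\begin{gathered}
\|b-b_0\|_{\alpha}\le\sigma,\qquad |\msB_0-\msB_{0,0}|\le\sigma,\\
\|\bar\Phi_{en}-\bar\Phi_{en,0}\|_{2,\alpha}+\|\bar\Phi_{ex}\|_{2,\alpha}
+\|p_{ex}-p_{ex,0}\|_{\alpha}\le\sigma,
\end{gathered}
\end{equation}
and
\begin{equation}\label{compat}
\der_{\nw}\bar\Phi_{en}=\der_{\nw}\bar\Phi_{ex}=0\quad\text{on }\der\Lambda.
\end{equation}
Then \eqref{system}--\eqref{bc} has a solution
$(\vphi,\Phi)\in[C^{1,\alpha}(\ol\N)\cap C^{2,\alpha}(\N)]^2$ such that
\begin{itemize}
\item[(a)] $p'(\rho)-|\nabla\vphi|^2\ge\bar\nu$ in $\ol\N$, so that the flow is
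subsonic and \eqref{system} is uniformly elliptic;
\item[(b)] $\|\vphi-\vphi_0\|_X+\|\Phi-\Phi_0\|_X\le C\sigma$.
\end{itemize}
It is the only solution in this class with
$\|\vphi-\vphi_0\|_X+\|\Phi-\Phi_0\|_X\le\varepsilon_0$. In particular, it is
the only one satisfying {\rm(a)} and {\rm(b)}.
\end{theorem}

As in \cite{BDX}, uniqueness is asserted near the background. Some restriction
is necessary, because $(-\vphi,\Phi)$ is a subsonic solution as well.

The difficulty is to control $\nabla\vphi$ up to the edges of $\N$, although
$p_{ex}$ is only H\"older continuous. In \cite[\S3]{BDX} this is done in four
stages. The Lax-Milgram theorem gives a weak solution of the coupled linear
system. Integral growth estimates at the edges make it H\"older continuous.
Reflections, conormal estimates and a bootstrap in the exponent give
$C^{1,\alpha}$ bounds, under a compatibility condition on the source at the
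entrance. Differentiation along the wall and rescaling give the weighted bound.
A contraction argument then solves the nonlinear problem.

Two observations make these stages unnecessary. First, the coupling terms are
compact, so estimates are needed only for the scalar operator $\Delta-1$.
Second, the heat flow on a cylinder is the product of the heat flows on its
cross-section and on its axis, and the weights depend on $x_n$ alone. One factor
therefore sees only the wall, and the other only the two ends. This yields the
pointwise bounds of Lemma \ref{lem-heat}, and their time integral is the whole
weighted estimate. We use no weak solutions and no elliptic regularity theorem.
Apart from basic functional analysis, the only result quoted is the classical
Gaussian bound \eqref{gauss} for the heat kernel of the smooth domain $\Lambda$.

Several ingredients come from earlier work. The cancellation behind the energy
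identity \eqref{energy} is the discovery of Bae, Duan and Xie
\cite[Lemma 2.2(c)]{BDX}. Reflection across the ends and lifting of the boundary
data are also used there, partly following Chen and Feldman \cite{CF}. The
weighted spaces are of the type studied by Gilbarg and H\"ormander \cite{GH}.
Deducing H\"older estimates by splitting the time integral of a semigroup is a
known method; see Lunardi \cite{Lun} and Lunardi and R\"ockner \cite{LR}. The
factorization of the heat semigroup is classical, and is used for weighted
estimates on a half-space in \cite{Roo}, for example. Our contribution is to
combine these devices, through Lemma \ref{lem-heat}, into a direct proof of
Theorem \ref{main}.

\subsection{One dimensional subsonic flow}
The set $\mathfrak P_0$ is not empty: take $\bar\rho\equiv b_0$ and a constant
$\bar u\in(0,\sqrt{p'(b_0)})$. For completeness we recall from \cite[\S1.3]{BDX}
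why the parameters determine the flow.

\begin{lemma}\label{lem-1d}
A background solution is determined by $b_0$, $L$ and its parameters. Moreover
$\bar\rho,\bar u\in C^2([0,L])$ and $\vphi_0,\Phi_0\in C^3([0,L])$.
\end{lemma}

\begin{proof}
The mass flux $J=\bar\rho\bar u>0$ is constant. The parameters determine
$\bar\rho(L)$, then $\bar u(L)$, and hence $J$. We have $\Phi_0=H(\bar\rho)$ for
$H(\varrho)=h(\varrho)+J^2/(2\varrho^2)$. The set
$\{\varrho:\varrho^2p'(\varrho)>J^2\}$ is an interval which contains the range
of $\bar\rho$, and $H'>0$ on it. So $\bar\rho=H^{-1}(\Phi_0)$ and
$\bar u=J/\bar\rho$ are $C^2$, and $\der_n^2\Phi_0=H^{-1}(\Phi_0)-b_0$. Since
$H^{-1}$ is increasing and $\Phi_0(0),\Phi_0(L)$ are given, the maximum
principle shows that $\Phi_0$ is unique. It determines $\bar u$ and $\vphi_0$.
\end{proof}

In Section \ref{sec-lin} we write Problem \ref{problem} as an equation in Banach
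spaces and linearize it. Section \ref{sec-heat} solves the scalar mixed boundary
value problems. In Section \ref{sec-proof} we invert the linearized operator and
prove Theorem \ref{main}.

\section{Function spaces and Linearized boundary value problem}\label{sec-lin}

\subsection{Function spaces}
Let $Y$ be the space of functions on $\N$ with $\|f\|_Y<\infty$, and set
\begin{gather*}
X=\{u\in C^1(\ol\N)\cap C^2(\N):\ \|u\|_X<\infty,\ \der_{\nw}u=0\text{ on }\Gamma_w\},\\
X_1=\{u\in X: u=0\text{ on }\Gamma_0\},\qquad
X_2=\{u\in X: u=0\text{ on }\Gamma_0\cup\Gamma_L\}.
\end{gather*}
These are Banach spaces. From the definition, $C^\alpha(\ol\N)\subset Y\subset L^1(\N)$
and
\begin{equation}\label{product}
\|af\|_Y\le C\|a\|_\alpha\|f\|_Y .
\end{equation}
Since $\Lambda$ is smooth, bounded and connected, any $x',y'\in\Lambda$ are
joined in $\Lambda$ by a path of length at most $C|x'-y'|$. Hence, for
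$w\in C^1(\N)$,
\begin{equation}\label{mvt}
|w(x)-w(y)|\le C|x-y|\sup\{|Dw(z)|:\ z\in\N,\ \delta_z\ge\delta_{x,y}\}.
\end{equation}

\begin{lemma}\label{lem-spaces}
\begin{itemize}
\item[(a)] $\|u\|_{1,\alpha}\le C\|u\|_X$ for $u\in X$.
\item[(b)] If $f\in C^1(\N)$, $|f|\le A_0\delta_x^{\alpha-1}$ and
$|Df|\le A_1\delta_x^{\alpha-2}$, then
$\|f\|_Y\le A_0+CA_0^{1-\alpha}A_1^\alpha$.
\item[(c)] The maps $u\mapsto u$ and $u\mapsto\der_iu$ are compact from $X$ to $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x,y\in\N$ and $r=|x-y|$.

(a) We may assume $\|u\|_X=1$ and $r\le L/2$. Let $x^*,y^*$ be the points of
$\Lambda\times[r,L-r]$ nearest to $x,y$. Integration of
$|D^2u|\le C\delta^{\alpha-1}$ in the axial direction gives
\[
|Du(x)-Du(x^*)|+|Du(y)-Du(y^*)|\le Cr^\alpha .
\]
As $|x^*-y^*|\le r$, \eqref{mvt} gives $|Du(x^*)-Du(y^*)|\le Cr\cdot r^{\alpha-1}$.

(b) By \eqref{mvt},
\[
|f(x)-f(y)|\le C\min\bigl(A_0\delta_{x,y}^{\alpha-1},\,A_1r\delta_{x,y}^{\alpha-2}\bigr)
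\le CA_0^{1-\alpha}A_1^\alpha\, r^\alpha\delta_{x,y}^{-1}.
\]

(c) By (b), $\|u\|_Y+\|\der_iu\|_Y\le C\|u\|_{C^1(\ol\N)}^{1-\alpha}\|u\|_X^\alpha$.
By (a) and the Arzel\`a-Ascoli theorem, a bounded sequence in $X$ has a
subsequence which is Cauchy in $C^1(\ol\N)$. Apply the inequality to differences
of its terms.
\end{proof}

We shall use the divergence theorem for fields in $C(\ol\N)\cap C^1(\N)$ with
integrable divergence. It follows by exhausting $\N$ with smaller cylinders.

\subsection{Boundary conditions and the nonlinear map}
Put
\begin{equation}\label{W}
W=\msB_0-\msB_{0,0}+\Bigl(1-\frac{x_n}{L}\Bigr)(\bar\Phi_{en}-\bar\Phi_{en,0})
+\frac{x_n}{L}\bar\Phi_{ex}.
\end{equation}
By \eqref{data} and \eqref{compat}, $W\in X$, and the perturbation
\[
\fd=(W,\ b-b_0,\ p_{ex}-p_{ex,0})\in
\mathcal D:=X\times C^\alpha(\ol\N)\times C^\alpha(\ol\Lambda)
\]
satisfies $\|\fd\|_{\mathcal D}\le C\sigma$. (Products carry the sum of the
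norms.) For $(\psi,\Psi)\in X_1\times X_2$, the functions
\begin{equation}\label{ansatz}
\vphi=\vphi_0+\psi,\qquad \Phi=\Phi_0+W+\Psi
\end{equation}
satisfy all of \eqref{bc} except the pressure condition. They solve Problem
\ref{problem} exactly when
\[
\cF(\psi,\Psi;\fd):=\bigl(\Div(\rho\nabla\vphi),\ \Delta\Phi-\rho+b,\
p(\rho)|_{\Gamma_L}-p_{ex}\bigr)
\]
vanishes, where $\rho$ is given by \eqref{system}. We use this formula for all
small $\fd\in\mathcal D$. Note that $\cF(0,0;0)=0$.

\begin{lemma}\label{lem-C1}
$\cF$ is a $C^1$ map from a neighborhood of the origin in
$X_1\times X_2\times\mathcal D$ to $\cZ:=Y\times Y\times C^\alpha(\ol\Lambda)$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the open set of $\zeta\in C^\alpha(\ol\N)$ with values in
$I$. Let $Q\in C^1(I)$, and let $\zeta,\eta\in\mathcal O$ take values in a
compact interval of $I$ on which $Q'$ has modulus of continuity $\omega$ and
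$|Q'|\le A$. From
\[
Q(\zeta(x))-Q(\zeta(y))=(\zeta(x)-\zeta(y))\int_0^1Q'(t\zeta(x)+(1-t)\zeta(y))\,dt
\]
we get
$[Q(\zeta)-Q(\eta)]_\alpha\le A[\zeta-\eta]_\alpha+\omega(\|\zeta-\eta\|_\infty)[\zeta]_\alpha$.
So $\zeta\mapsto Q(\zeta)$ is continuous from $\mathcal O$ to $C^\alpha(\ol\N)$.
If $Q\in C^2(I)$, this applies to $Q'$, and the identity
$Q(\zeta+\xi)-Q(\zeta)=\xi\int_0^1Q'(\zeta+t\xi)\,dt$ shows that
$\zeta\mapsto Q(\zeta)$ is $C^1$.

Now take $\zeta=\Phi-\frac12|\nabla\vphi|^2$. By Lemma \ref{lem-spaces}(a), it
depends smoothly on $(\psi,\Psi;\fd)$ in $C^\alpha(\ol\N)$, and it lies in
$\mathcal O$ near the origin. The functions $R$, $R'$ and $p\circ R$ belong to
$C^2(I)$, and
\[
\Div(\rho\nabla\vphi)=R(\zeta)\Delta\vphi+R'(\zeta)\Bigl(\nabla\Phi\cdot\nabla\vphi
-\sum_{i,j}\der_i\vphi\,\der_j\vphi\,\der_i\der_j\vphi\Bigr).
\]
The second derivatives enter linearly, so the lemma follows from \eqref{product}.
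\end{proof}

\subsection{Linearization}
Set
\[
J=\bar\rho\bar u,\qquad \kappa=\frac{\bar\rho}{p'(\bar\rho)},\qquad
\beta=\Bigl(1-\frac{\bar u^2}{p'(\bar\rho)}\Bigr)^{1/2}.
\]
By \eqref{background} and Lemma \ref{lem-1d}, $J$ is a positive constant and
$\kappa,\beta$ are positive $C^2$ functions on $[0,L]$. Also
$\bar\rho-\kappa\bar u^2=\bar\rho\beta^2$. A variation $(v,V)\in X_1\times X_2$ of
$(\psi,\Psi)$ at the origin produces the variation of density
\[
\dot\rho=\kappa(V-\bar u\,\der_nv).
\]
Hence the derivative $\cL=(\cL_1,\cL_2,\cL_3)$ of $\cF$ with respect to
$(\psi,\Psi)$ at the origin is
\begin{equation}\label{L}
\begin{aligned}
\cL_1(v,V)&=\Div(\bar\rho\nabla v+\dot\rho\,\bar u\,\mathbf e_n)
=\bar\rho\Delta'v+\der_n(\bar\rho\beta^2\der_nv+\kappa\bar uV),\\
\cL_2(v,V)&=\Delta V-\dot\rho,\\
\cL_3(v,V)&=p'(\bar\rho)\dot\rho\,|_{\Gamma_L}=-J\,\der_nv|_{\Gamma_L}.
\end{aligned}
\end{equation}
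In the last line we used $V=0$ on $\Gamma_L$.

\begin{proposition}\label{prop-L}
$\cL:X_1\times X_2\to\cZ$ is an isomorphism.
\end{proposition}

Theorem \ref{main} will follow from this proposition by the implicit function
theorem.

\section{Heat flow estimates and mixed boundary value problem}\label{sec-heat}

The analytic content of Proposition \ref{prop-L} is the following scalar
statement. It holds for a cylinder of any length $L$, and the constants in this
section depend only on $n,\Lambda,L,\alpha$.

\begin{proposition}\label{prop-scalar}
The following maps are isomorphisms:
\begin{itemize}
\item[(i)] $X_2\to Y$, \ $u\mapsto(\Delta-1)u$;
\item[(ii)] $X_1\to Y\times C^\alpha(\ol\Lambda)$, \
$u\mapsto\bigl((\Delta-1)u,\ \der_nu|_{\Gamma_L}\bigr)$.
\end{itemize}
\end{proposition}

\subsection{The heat kernel of the cross-section}
Let $K_t(x',y')$ be the Neumann heat kernel of $\Lambda$, and let
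$S_tg=\int_\Lambda K_t(\cdot,y')g(y')\,dy'$ be its semigroup. For
$g\in C(\ol\Lambda)$, the function $S_tg$ is smooth on
$(0,\infty)\times\ol\Lambda$, solves $\der_tS_tg=\Delta'S_tg$ with
$\der_{\nw}S_tg=0$, and tends uniformly to $g$ as $t\to0$. Also $K_t\ge0$ and
$S_t1=1$. Because $\der\Lambda$ is smooth, for every $m\ge0$ there are $C,c>0$
such that
\begin{equation}\label{gauss}
|D_{x'}^mK_t(x',y')|\le Ct^{-(n-1+m)/2}e^{-c|x'-y'|^2/t}
\qquad(x',y'\in\ol\Lambda,\ 0<t\le1).
\end{equation}
See Eidelman and Ivasishen \cite[Theorem 1.1]{EI}, or \cite[Theorem 2.2]{Mora}.
Throughout this section $\tau=\min(t,1)$. We need only the consequences
\begin{align}
\|(D')^mS_tg\|_\infty&\le C\tau^{-m/2}\|g\|_\infty&&(m\ge0),\label{S0}\\
\|(D')^mS_tg\|_\infty&\le C\tau^{(\alpha-m)/2}\|g\|_\alpha&&(m\ge1).\label{S1}
\end{align}
For $t\le1$ they follow by integrating \eqref{gauss}. In \eqref{S1} one first
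replaces $g(y')$ by $g(y')-g(x')$, which is allowed since
$\int D_{x'}^mK_t\,dy'=0$. For $t>1$ they follow from $S_t=S_1S_{t-1}$ and
$\|S_{t-1}g\|_\infty\le\|g\|_\infty$.

\subsection{Pointwise estimates}
Let $\|f\|_Y\le1$, and write $f_s=f(\cdot,s)\in C^\alpha(\ol\Lambda)$. Extend
$f_s$ to $s\in\R\setminus L\mathbb Z$ so that it is odd about $s=0$, and is odd
about $s=L$ in case (i) and even about $s=L$ in case (ii). With
$\gamma_t(z)=(4\pi t)^{-1/2}e^{-z^2/4t}$, define
\begin{equation}\label{U}
U_t(x)=\int_\R\gamma_t(x_n-s)\,(S_tf_s)(x')\,ds .
\end{equation}
For $t>0$ this is a smooth solution of $\der_tU_t=\Delta U_t$ on
$\ol\Lambda\times\R$. It has the same symmetries as $f$, so
\begin{equation}\label{Ubc}
\begin{gathered}
\der_{\nw}U_t=0\ \text{ on }\Gamma_w,\qquad U_t=0\ \text{ on }\Gamma_0,\\
U_t=0\ \text{ on $\Gamma_L$ in case (i)},\qquad
\der_nU_t=0\ \text{ on $\Gamma_L$ in case (ii)}.
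\end{gathered}
\end{equation}

\begin{lemma}\label{lem-heat}
For $x\in\N$ and $t>0$,
\begin{align}
|D^kU_t(x)|&\le C\tau^{(\alpha-1-k)/2}&&(k=0,1,2,3),\label{far}\\
|D^kU_t(x)|&\le C\delta_x^{-1}\tau^{(\alpha-k)/2}&&(k=1,2,3).\label{near}
\end{align}
Moreover $U_t(x)\to f(x)$ as $t\to0$.
\end{lemma}

\begin{proof}
Put $d(s)=\operatorname{dist}(s,L\mathbb Z)$, so that
$\|f_s\|_\infty\le d(s)^{\alpha-1}$. The mean of $d^{\alpha-1}$ over any
interval of length $\sqrt t$ is at most $C\tau^{(\alpha-1)/2}$. Also, for
$0\le a\le1$ and $0\le j\le3$,
\begin{equation}\label{gamma}
|z|^a|\gamma_t^{(j)}(z)|\le Ct^{(a-j-1)/2}e^{-z^2/8t}.
\end{equation}
Dividing $\R$ into intervals of length $\sqrt t$, we obtain for all $z\in\R$
\begin{equation}\label{average}
\int_\R|z-s|^a\,|\gamma_t^{(j)}(z-s)|\,d(s)^{\alpha-1}ds
\le Ct^{(a-j)/2}\tau^{(\alpha-1)/2}.
\end{equation}
Consider a derivative $(D')^m\der_n^j$ of order $k=m+j$. In \eqref{U} the
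operator $(D')^m$ falls on $S_tf_s$, and $\der_n^j$ falls on $\gamma_t$. Thus
\eqref{S0} and \eqref{average} with $a=0$ give \eqref{far}.

For $t\ge1$, \eqref{near} follows from \eqref{far}. Let $t<1$, and write $z=x_n$
and $\delta=\delta_x$. We claim that for all $s\notin L\mathbb Z$,
\begin{equation}\label{increment}
\delta\,\|f_s-f_z\|_\infty\le2|z-s|^\alpha+2|z-s|\,d(s)^{\alpha-1}.
\end{equation}
If $|z-s|\le\delta/2$, then $s\in(0,L)$ and $d(s)\ge\delta/2$, so this follows
from the seminorm in $\|f\|_Y$. Otherwise $\delta<2|z-s|$, and the left-hand
side is at most $\delta^\alpha+\delta\,d(s)^{\alpha-1}$. This proves the claim.
Now freeze $f$ on the cross-section through $x$:
\begin{align*}
(D')^m\der_n^jU_t(x)={}&\int_\R\gamma_t^{(j)}(z-s)\,(D')^mS_t(f_s-f_z)(x')\,ds\\
&+(D')^mS_tf_z(x')\int_\R\gamma_t^{(j)}(s)\,ds .
\end{align*}
By \eqref{S0} and \eqref{gamma}--\eqref{increment}, the first term is at most
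\[
C\delta^{-1}t^{-m/2}\bigl(t^{(\alpha-j)/2}+t^{(1-j)/2}t^{(\alpha-1)/2}\bigr)
\le C\delta^{-1}t^{(\alpha-k)/2}
\]
in absolute value. The second term vanishes if $j\ge1$. If $j=0$ and $m\ge1$, it
obeys the same bound by \eqref{S1}, because $\|f_z\|_\alpha\le C\delta^{-1}$.
This proves \eqref{near}. If $k=0$, the first term tends to $0$ as $t\to0$, and
the second is $S_tf_z(x')$, which tends to $f(x)$.
\end{proof}

\subsection{Lifting of the exit data}

\begin{lemma}\label{lem-lift}
For every $g\in C^\alpha(\ol\Lambda)$ there is $G\in X_1$ with $\der_nG=g$ on
$\Gamma_L$.
\end{lemma}

\begin{proof}
Assume $\|g\|_\alpha\le1$. With $s=L-x_n$, put
\[
E(x)=(S_{s^2}g)(x'),\qquad \theta(x_n)=\frac{x_n(x_n-L)}{L},\qquad G=\theta E .
\]
Then $|E|\le1$. Since $\der_nE=-2s\Delta'E$, a derivative of $E$ of order
$k\ge1$ is a linear combination of terms $s^i(D')^{k+i}E$ with $0\le i\le k$. So
\eqref{S1} gives $|D^kE|\le Cs^{\alpha-k}$. As $|\theta|\le s$ and
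$s\ge\delta_x$,
\[
|G|+|DG|\le C,\qquad |D^2G|\le C\delta_x^{\alpha-1},\qquad
|D^3G|\le C\delta_x^{\alpha-2}.
\]
Hence $\|G\|_X\le C$ by Lemma \ref{lem-spaces}(b). As $s\to0$, we have
$\theta DE\to0$, $E\to g$ and $\der_n\theta\to1$ uniformly. So $G\in C^1(\ol\N)$
and $\der_nG=g$ on $\Gamma_L$. Finally, $G=0$ on $\Gamma_0$ and $\der_{\nw}G=0$
on $\Gamma_w$.
\end{proof}

\subsection{Unique solvability}

\begin{proof}[Proof of Proposition \ref{prop-scalar}]
Both maps are bounded, by Lemma \ref{lem-spaces}(a). If $u$ lies in the kernel
of either one, the divergence theorem gives $\int_\N(|\nabla u|^2+u^2)\,dx=0$,
so $u=0$. By the open mapping theorem it remains to prove surjectivity. By Lemma
\ref{lem-lift}, in case (ii) we may assume that the exit datum is zero.

Let $\|f\|_Y\le1$, define $U_t$ by \eqref{U}, and set
\[
u=-\int_0^\infty e^{-t}U_t\,dt .
\]
By \eqref{far} with $k=0,1$, the integral converges in $C^1(\ol\N)$. So $u$
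inherits the boundary conditions \eqref{Ubc}. By \eqref{near} with $k=2$, it
also converges in $C^2$ on compact subsets of $\N$, and there
\[
(\Delta-1)u=-\int_0^\infty\der_t\bigl(e^{-t}U_t\bigr)\,dt=f .
\]
To estimate $D^2u$, note that $e^{-t}\tau^{-a}\le C_at^{-a}$ for $a\ge0$, and
that for every $r>0$
\begin{equation}\label{split}
\int_0^{r^2}t^{(\alpha-2)/2}dt+r\int_{r^2}^\infty t^{(\alpha-3)/2}dt
=\frac{2r^\alpha}{\alpha(1-\alpha)} .
\end{equation}
Take $r=\delta_x$, and use \eqref{near} for $t<r^2$ and \eqref{far} for $t>r^2$,
both with $k=2$. Then \eqref{split} gives
\[
|D^2u(x)|\le C\delta_x^{\alpha-1}.
\]
Next take $r=|x-y|$. Use \eqref{near} with $k=2$ for $t<r^2$, and \eqref{mvt}
together with \eqref{near} with $k=3$ for $t>r^2$. Then \eqref{split} gives
\[
|D^2u(x)-D^2u(y)|\le C\delta_{x,y}^{-1}|x-y|^\alpha .
\]
Thus $\|u\|_X\le C$, and $u$ is the required solution.
\end{proof}

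\section{Proof of Proposition \ref{prop-L} and Theorem \ref{main}}\label{sec-proof}

\begin{proof}[Proof of Proposition \ref{prop-L}]
\emph{Step 1. $\cL$ is a Fredholm operator of index zero.} Define
$\cT:X_1\times X_2\to\cZ$ by
\[
\cT(v,V)=\bigl((\Delta'+(\beta\der_n)^2-1)v,\ (\Delta-1)V,\ \der_nv|_{\Gamma_L}\bigr).
\]
The Prandtl-Glauert substitution $y_n=\int_0^{x_n}ds/\beta(s)$ is a $C^3$
diffeomorphism of $[0,L]$ onto an interval $[0,\ell]$. It turns $\beta\der_n$
into $\der_{y_n}$ and changes the distance to the ends by a bounded factor. By
the chain rule, \eqref{product} and Lemma \ref{lem-spaces}(a), it identifies
$X_1$ and $Y$ with the corresponding spaces on $\Lambda\times(0,\ell)$. Apply
Proposition \ref{prop-scalar}(ii) on that cylinder to $v$, and Proposition
\ref{prop-scalar}(i) on $\N$ to $V$. This shows that $\cT$ is an isomorphism.

By \eqref{L}, the operator
\[
\bigl(\bar\rho^{-1}\cL_1,\ \cL_2,\ -J^{-1}\cL_3\bigr)-\cT
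\]
has third component zero. Its other components are linear combinations of
$v,\der_nv,V,\der_nV$ with coefficients in $C^1([0,L])$. So it is compact, by
Lemma \ref{lem-spaces}(c) and \eqref{product}. Since multiplication by
$\bar\rho$ is an isomorphism of $Y$, the claim follows.

\emph{Step 2. $\cL$ is injective.} Suppose that $\cL(v,V)=0$. The field
$\mathbf F=\bar\rho\nabla v+\dot\rho\,\bar u\,\mathbf e_n$ is divergence free
and tangent to $\Gamma_w$. It is also tangent to $\Gamma_L$, where $\cL_3=0$
gives $\der_nv=\dot\rho=0$. Moreover $v=0$ on $\Gamma_0$, and $V$ or its normal
derivative vanishes on each part of $\der\N$. The divergence theorem, applied to
$v\mathbf F+V\nabla V$, gives
\begin{equation}\label{energy}
\begin{aligned}
0&=\int_\N\bigl(\bar\rho|\nabla v|^2+|\nabla V|^2+\dot\rho\,(V+\bar u\,\der_nv)\bigr)\,dx\\
&=\int_\N\bigl(\bar\rho|\nabla'v|^2+\bar\rho\beta^2(\der_nv)^2+|\nabla V|^2+\kappa V^2\bigr)\,dx,
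\end{aligned}
\end{equation}
because $\dot\rho\,(V+\bar u\,\der_nv)=\kappa V^2-\kappa\bar u^2(\der_nv)^2$.
Hence $V=0$ and $\nabla v=0$, and so $v=0$.

An injective Fredholm operator of index zero is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem-C1} and Proposition \ref{prop-L}, the implicit function
theorem applies to $\cF$ at the origin. It provides $\varepsilon,\eta>0$ such
that, for $\|\fd\|_{\mathcal D}<\eta$, the equation $\cF(\psi,\Psi;\fd)=0$ has
exactly one solution with $\|\psi\|_X+\|\Psi\|_X<\varepsilon$. This solution is
a $C^1$ function of $\fd$ which vanishes at $\fd=0$. After decreasing $\eta$, we
therefore have
\[
\|\psi\|_X+\|\Psi\|_X\le C\|\fd\|_{\mathcal D}.
\]
The constants depend only on $\cF$, hence only on the data.

Under \eqref{data} and \eqref{compat} we have $\|\fd\|_{\mathcal D}\le C\sigma$.
So for small $\bar\sigma$, \eqref{ansatz} defines a solution of
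\eqref{system}--\eqref{bc} which satisfies (b). It belongs to
$[C^{1,\alpha}(\ol\N)\cap C^{2,\alpha}(\N)]^2$ by Lemma \ref{lem-spaces}(a).

By (b), $(\Phi,\nabla\vphi)$ is uniformly within $C\sigma$ of
$(\Phi_0,\nabla\vphi_0)$. After decreasing $\bar\sigma$, we get
$\frac12\bar\rho\le\rho\le2\bar\rho$ and the inequality in (a) with
$\bar\nu=\frac12\min_{[0,L]}(p'(\bar\rho)-\bar u^2)$. The principal part of
\eqref{system} is diagonal, with coefficient matrices
$\rho\,(I_n-\nabla\vphi\otimes\nabla\vphi/p'(\rho))$ and $I_n$. So the system is
uniformly elliptic.

Finally, put $\varepsilon_0=\varepsilon/2$, and decrease $\bar\sigma$ so that
$C\bar\sigma\le\varepsilon_0$ for the constant in (b) and
$\|W\|_X<\varepsilon_0$. Let $(\tilde\vphi,\tilde\Phi)$ be any solution with
$\|\tilde\vphi-\vphi_0\|_X+\|\tilde\Phi-\Phi_0\|_X\le\varepsilon_0$. Then
$(\tilde\vphi-\vphi_0,\ \tilde\Phi-\Phi_0-W)$ lies in $X_1\times X_2$, has norm
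less than $\varepsilon$, and is a zero of $\cF(\cdot\,;\fd)$. Hence
$(\tilde\vphi,\tilde\Phi)=(\vphi,\Phi)$.
\end{proof}

\end{document}
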